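# Arbitrary Partial Communication without Bisimulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galimullin and Velázquez-Quesada showed that model checking is *PSPACE*-complete for the logic that quantifies over the topics on which agents communicate. This paper gives a simpler proof. For membership, a short observation on partitions replaces bisimulation contraction, partition refinement and characteristic formulas. For hardness, each Boolean quantifier is translated by a pattern of constant size, so no formula has to describe the assignment built so far. The reduction needs only S5 models, two agents, one speaker and existential quantification over topics. The paper also gives a short, complete proof of the same authors' result that this logic and arbitrary public announcement logic are incomparable in expressivity.

**Keywords:** partial communication, distributed knowledge, model checking, arbitrary public announcement, dynamic epistemic logic

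## 1 Introduction

Dynamic epistemic logic treats an informative event as an operation on a relational model. In a public announcement [11], the information comes from outside the system. In *partial communication* [13], it comes from a group of agents, who disclose what they know about one topic. Galimullin and Velázquez-Quesada [6] added a quantifier over topics, following the quantifier over announcements of [5]. The resulting language can ask whether some conversation achieves a given goal.

The main theorem considered here is that model checking for this language is *PSPACE*-complete [6, Section 4.2]. The original proof follows a method used for other logics of quantified announcements, such as [1]. For the upper bound, it computes collective bisimilarity with a modified Kanellakis–Smolka algorithm [8], and then uses characteristic formulas to turn unions of classes back into topics. For the lower bound, it lets each conversation assign a value to one Boolean variable. Since a conversation can change much more than that, each step needs a guard that inspects all the variables.

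Both halves can do without these devices. The definable sets of a finite model form the least algebra of sets with certain closure properties, and polynomial space is enough to try every candidate algebra. In the reduction, ordinary knowledge modalities can make the choices, leaving the topic quantifier only to record them. By monotonicity, a conversation that changes more than it should is never of use, so it need not be forbidden.

Section 2 fixes the notation. Section 3 proves the complexity theorem, and then the incomparability theorem of [6, Section 4.3]; the two proofs are independent. Section 4 compares them with earlier work and credits the ideas they use. The only result assumed is the *PSPACE*-hardness of quantified Boolean formulas.

## 2 Background

Let $\mathtt A$ be a finite set of agents with two distinct members $a,b$, and let $\mathtt P$ be a countably infinite set of atoms. The proofs in [6] need these assumptions too. With a single agent, partial communication never changes a model. For the complexity theorem one atom is in fact enough (Section 4).

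### 2.1 Basic language

**Definition 2.1 (Model).** A *model* $M=\langle W,R,V\rangle$ consists of a non-empty set $W$ of worlds, a relation $R_i\subseteq W\times W$ for each $i\in\mathtt A$, and a set $V(p)\subseteq W$ for each $p\in\mathtt P$. For $G\subseteq\mathtt A$, put $R_G:=\bigcap_{i\in G}R_i$, with $R_\varnothing:=W\times W$. The model is *finite* if $W$ is finite and only finitely many $V(p)$ are non-empty. It is an *S5 model* if every $R_i$ is an equivalence relation.

As in [6], relations are arbitrary unless stated otherwise.

**Definition 2.2 (Language $\mathcal L$).** The basic language is given by
$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid \mathrm D_G\varphi\qquad(p\in\mathtt P,\ \varnothing\ne G\subseteq\mathtt A).$$
Write $[\![\varphi]\!]^M$ for the set of worlds $w$ with $(M,w)\Vdash\varphi$. Atoms are interpreted by $V$, negation by complement and conjunction by intersection. For distributed knowledge,
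$$[\![\mathrm D_G\varphi]\!]^M:=d_G([\![\varphi]\!]^M),\qquad d_G(X):=\{w\in W\mid \text{all } R_G\text{-successors of } w \text{ are in } X\}.$$
Abbreviate $\mathrm K_i:=\mathrm D_{\{i\}}$ and $\widehat{\mathrm K}_i:=\neg\mathrm K_i\neg$. A set is *definable in $M$* if it equals $[\![\chi]\!]^M$ for some $\chi\in\mathcal L$.

### 2.2 Partial (topic-based) communication

**Definition 2.3 (Partial communication [13]).** For $X\subseteq W$, let $u\sim_X v$ mean that $X$ contains both or neither of $u,v$. For $S\subseteq\mathtt A$, the model $M_{S:X!}$ is obtained from $M$ by replacing each $R_i$ with
$$R_i\cap(R_S\cup{\sim_X}).$$
When $X=[\![\chi]\!]^M$, write $\sim_\chi$ and $M_{S:\chi!}$.

Thus an edge disappears exactly when its ends disagree on the topic and some speaker lacks that edge.

## 3 Arbitrary partial communication

### 3.1 Language and semantics

**Definition 3.1 (Language $\mathcal L^*_{\mathrm{PC}}$ [6]).** Add to the grammar of $\mathcal L$ the constructs $[S{:}\,\chi!]\varphi$ and $[S{:}\,{*}!]\varphi$, where $S\subseteq\mathtt A$ and $\chi,\varphi$ are formulas of the extended language. Their semantics is
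$$[\![\,[S{:}\,\chi!]\varphi\,]\!]^M:=[\![\varphi]\!]^{M_{S:\chi!}},\qquad
[\![\,[S{:}\,{*}!]\varphi\,]\!]^M:=\bigcap_{X\text{ definable in }M}[\![\varphi]\!]^{M_{S:X!}}.$$
The quantifier therefore ranges over the topics in $\mathcal L$. Its dual is $\langle S{:}\,{*}!\rangle:=\neg[S{:}\,{*}!]\neg$. Braces around a single speaker are omitted.

### 3.2 Model checking

The *model checking problem* asks, given an explicitly listed finite model $M$, a world $w$ and a formula $\varphi$, whether $(M,w)\Vdash\varphi$. To run the semantics as an algorithm, one only needs to recognise the definable sets.

For a partition $\Pi$ of $W$, call any union of its blocks (including the empty union) a *$\Pi$-set*. Call $\Pi$ *stable* if every $V(p)$ is a $\Pi$-set and every $d_G$ maps $\Pi$-sets to $\Pi$-sets.

**Fact 3.2.** *In a finite model, a set is definable if and only if it is a $\Pi$-set for every stable partition $\Pi$.*

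*Proof.* If $\Pi$ is stable, the $\Pi$-sets include each $V(p)$ and are closed under complement, intersection and each $d_G$. Hence they include all definable sets. Conversely, the definable sets form a finite Boolean algebra, so they are exactly the $\Pi_0$-sets, where $\Pi_0$ is the partition into minimal non-empty definable sets. By Definition 2.2, $\Pi_0$ is stable. ∎

**Theorem 3.3.** *Model checking for $\mathcal L^*_{\mathrm{PC}}$ is PSPACE-complete. Hardness holds already for S5 models and formulas whose only dynamic modality is $\langle a{:}\,{*}!\rangle$, occurring positively.*

*Proof.* **Membership.** The condition in Fact 3.2 can be tested in polynomial space by nested loops over the partitions of $W$, the listed atoms, the subsets of $W$ and the groups of agents.

Now compute $[\![\varphi]\!]^M$ recursively from Definitions 2.2 and 3.1. For $[S{:}\,{*}!]$, run through the sets $X\subseteq W$, skip those not definable in the current model, and keep a running intersection. The recursion depth is at most the length of $\varphi$. Each pending call stores a subformula, a model no larger than the input and a constant number of subsets of $W$. The total space is therefore polynomial.

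**Hardness.** It is *PSPACE*-hard to decide the truth of a closed quantified Boolean formula $\Psi=Q_1x_1\dots Q_nx_n\,\Phi$ [12]. Here $n\geq1$, the variables are distinct, and (by De Morgan's laws) $\Phi$ is built with $\wedge$ and $\vee$ from the set of literals $\mathit{Lit}:=\{x_1,\bar x_1,\dots,x_n,\bar x_n\}$.

View assigning a value to a variable as striking out its false literal. Formally, for $T\subseteq\mathit{Lit}$, let $T\models\ell$ mean $\ell\in T$, read $\wedge$ and $\vee$ as usual, and put
$$\begin{aligned}
T\models\exists x\,\theta&\quad\text{iff}\quad T\setminus\{\ell\}\models\theta\ \text{ for some }\ell\in\{x,\bar x\},\\
T\models\forall x\,\theta&\quad\text{iff}\quad T\setminus\{\ell\}\models\theta\ \text{ for each }\ell\in\{x,\bar x\}.
\end{aligned}$$
Starting from $\mathit{Lit}$, one reaches $\Phi$ with exactly the true literals left. So $\Psi$ is true iff $\mathit{Lit}\models\Psi$. An immediate induction shows that $\models$ is *monotone*: if $U\models\theta$ and $U\subseteq T$, then $T\models\theta$.

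For $T\subseteq \mathit{Lit}$, define a model $M_T$ on the worlds $\mathit{Lit}\cup\{z\}$. Each world $u$ has an atom $p_u$ true only there, and other atoms are false everywhere. Put
$$R_a:=(\mathit{Lit}\times\mathit{Lit})\cup\{(z,z)\},\qquad R_b:=R_a\cup(T\times\{z\})\cup(\{z\}\times T),$$
and give any further agents the relation $R_a$. The formula $\mathit{on}:=\widehat{\mathrm K}_b\,p_z$ holds at a literal $\ell$ iff $\ell\in T$. Moreover,
$$\text{the models }(M_T)_{a:\chi!}\text{ with }\chi\in\mathcal L\text{ are exactly the models }M_U\text{ with }U\subseteq T.\tag{1}$$
Indeed, when $a$ speaks, the edges in $R_a$ survive, and those between $\ell\in T$ and $z$ survive iff $\ell$ and $z$ agree on $\chi$. The topic $\bigvee_{\ell\in T\setminus U}p_\ell$ produces $M_U$.

Let the translation $\theta\mapsto\theta^\circ$ commute with $\wedge$ and $\vee$, and put
$$\begin{aligned}
\ell^\circ&:=\widehat{\mathrm K}_a(p_\ell\wedge\mathit{on}),\\
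(\exists x\,\theta)^\circ&:=\widehat{\mathrm K}_a\big((p_x\vee p_{\bar x})\wedge\langle a{:}\,{*}!\rangle(\neg\mathit{on}\wedge\theta^\circ)\big),\\
(\forall x\,\theta)^\circ&:=\mathrm K_a\big((p_x\vee p_{\bar x})\to\langle a{:}\,{*}!\rangle(\neg\mathit{on}\wedge\theta^\circ)\big).
\end{aligned}$$
The claim is that, for all $T\subseteq\mathit{Lit}$ and $w\in\mathit{Lit}$,
$$(M_T,w)\Vdash\theta^\circ\quad\text{iff}\quad T\models\theta.\tag{2}$$
Argue by induction on $\theta$, noting that the $a$-successors of $w$ are exactly the literals. The cases of literals, $\wedge$ and $\vee$ are immediate. For the quantifiers, at any literal $\ell$,
$$\begin{aligned}
(M_T,\ell)\Vdash\langle a{:}\,{*}!\rangle(\neg\mathit{on}\wedge\theta^\circ)
&\quad\text{iff}\quad U\models\theta\text{ for some }U\subseteq T\setminus\{\ell\}\\
&\quad\text{iff}\quad T\setminus\{\ell\}\models\theta.
\end{aligned}$$
The first step uses (1) and the induction hypothesis, and the second uses monotonicity. The formulas $(\exists x\,\theta)^\circ$ and $(\forall x\,\theta)^\circ$ assert this condition for some, respectively each, $\ell\in\{x,\bar x\}$. This proves (2).

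Hence $\Psi$ is true iff $(M_{\mathit{Lit}},x_1)\Vdash\Psi^\circ$. The model and the formula are computable in polynomial time. In $M_{\mathit{Lit}}$, the relation $R_a$ is an equivalence and $R_b$ is universal, so it is an S5 model. ∎

### 3.3 Quantified topics vs. quantified announcements

**Definition 3.4 (Language $\mathcal L^*_{\mathrm{PA}}$ [5, 6]).** Add to the grammar of $\mathcal L$ the constructs $[\xi!]\varphi$ and $[{*}!]\varphi$. As in [6], the model $M_{\xi!}$ is obtained by replacing each $R_i$ with $R_i\cap{\sim_\xi}$. Then $(M,w)\Vdash[\xi!]\varphi$ iff $(M,w)\Vdash\xi$ implies $(M_{\xi!},w)\Vdash\varphi$. The formula $[{*}!]\varphi$ holds iff $[\xi!]\varphi$ holds for every $\xi\in\mathcal L$.

**Theorem 3.5.** *Each of $\mathcal L^*_{\mathrm{PA}}$ and $\mathcal L^*_{\mathrm{PC}}$ contains a formula that is equivalent to no formula of the other.*

*Proof.* Let $\gamma:=\mathrm K_ap\wedge\neg\mathrm K_a\mathrm K_ap$, which is false whenever $R_a$ is transitive. The two formulas are $\langle{*}!\rangle\gamma:=\neg[{*}!]\neg\gamma$ and $\langle b{:}\,{*}!\rangle\gamma$. Any proposed equivalent omits some atom $q\neq p$. So it suffices, in each case, to give two pointed models that the formula separates but that agree on the $q$-free formulas of the other language. In all models below, relations are reflexive and symmetric, and atoms other than $p,q$ are false everywhere.

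**The formula $\langle{*}!\rangle\gamma$.** Call a model *uniform* if all agents have the same relation and every world has both a $p$-successor and a $\neg p$-successor. Partial communication leaves such a model unchanged, since $R_i\subseteq R_S$.

Across uniform pointed models, the truth of a $q$-free $\varphi\in\mathcal L^*_{\mathrm{PC}}$ depends only on the value of $p$ at the point. This follows by induction: dynamic modalities can be dropped, and $\mathrm D_G\psi$ holds iff $\psi$ holds for both values of $p$.

Consider these two uniform models, with loops omitted and true atoms in brackets:
$$w\,[p]\;-\;u\,[\,]\qquad\qquad\text{and}\qquad\qquad t\,[q]\;-\;w\,[p]\;-\;v\,[p]\;-\;u\,[\,].$$
They agree at $w$ on all $q$-free formulas of $\mathcal L^*_{\mathrm{PC}}$. On the left, announcements keep $R_a$ transitive, so $\langle{*}!\rangle\gamma$ fails. On the right, announcing $\neg q$ removes just the link between $t$ and $w$, making $\gamma$ true at $w$.

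**The formula $\langle b{:}\,{*}!\rangle\gamma$.** Call a model *regular* if $R_a$ is an equivalence relation and $R_i=R_a\cap{\sim_p}$ for all $i\ne a$. Announcements preserve regularity. Call a world *mixed* if both values of $p$ occur in its $a$-class. The *type* of a world records its value of $p$ and whether it is mixed.

Across regular pointed models, the truth of a $q$-free $\varphi\in\mathcal L^*_{\mathrm{PA}}$ depends only on the type of the point. Again use induction, with atoms and Boolean connectives immediate.

- *Case $\mathrm D_G\psi$.* If $G=\{a\}$ and the point is mixed, its successors have exactly the two mixed types. Otherwise, they have exactly the type of the point.
- *Case $[\xi!]\psi$.* By the induction hypothesis, the type determines whether $\xi$ holds. It also determines the type after the announcement: the point is then mixed iff it was mixed and $\xi$ has the same value on both mixed types.
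- *Case $[{*}!]\psi$.* Any announcement, even one containing $q$, leads to the original type or to the unmixed type with the same value of $p$. Both are reached by true announcements: the first by $\top$, the second by $p$ or $\neg p$.

In each case, the type of the point determines the types at which $\psi$ is evaluated, which completes the induction.

Take the regular models with universal $R_a$ on the worlds $\{w\,[p],\,u\,[\,]\}$ and $\{w\,[p],\,v\,[p,q],\,u\,[\,]\}$. The point $w$ has the same type in both. In the first, $R_a$ remains a reflexive relation on two worlds after any communication, hence transitive, so $\langle b{:}\,{*}!\rangle\gamma$ fails. In the second, let $b$ speak on the topic $p\wedge\neg q$. This removes just the link between $w$ and $u$, making $\gamma$ true at $w$. ∎

## 4 Discussion

The comparison below is with [6]. I know of no later simplification, though I have not been able to consult the journal treatment [7].

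**Membership.** The argument in [6] rests on three results: invariance under collective bisimulation, a refinement algorithm adapted to intersections of relations, and characteristic formulas for distributed knowledge. Fact 3.2 replaces all three. It is an instance of the standard description of a generated subalgebra as the intersection of all subalgebras containing the generators. Stable partitions are familiar from partition refinement [8, 10]. The saving comes from quantifying over them, so that no algorithm for finding the coarsest one has to be designed and no formulas for its blocks have to be built. The test takes exponential time, which is harmless for a space bound.

**Hardness.** Using one world per literal is standard, and is done in [6]. There, the $k$-th step carries a guard $\mathit{chosen}_k$, saying that the first $k$ variables have exactly one value and the others still have both. These $n$ guards have quadratic total size. Here they are all replaced by the fixed formula $\neg\mathit{on}$. The translation has linear size (the model has quadratically many edges), and (2) holds for every set $T$, with no invariant on positions to maintain.

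Choosing with ordinary modalities and recording the choice with an update is an idea known from memory logics [3] and from sabotage and other relation-changing logics [2, 9]. Those logics have local updates as primitives. The step taken here is to observe that $\langle a{:}\,{*}!\rangle(\neg\mathit{on}\wedge\cdot)$ acts as such an update on monotone formulas.

**One atom is enough.** List the literals as $\ell_0,\dots,\ell_m$. Let $R_a$ be the undirected path through them, with a loop at every world, and define $R_b$ from $R_a$ as before. Make $p$ true only at $\ell_0$. In every $M_T$, the formula $\widehat{\mathrm K}_a^{\,j}p$ then defines $\{\ell_0,\dots,\ell_j\}$ for $j\le m$, so Boolean combinations of these formulas can replace the atoms $p_u$. Replace also the modalities $\mathrm K_a,\widehat{\mathrm K}_a$ displayed in the translation by their $m$-fold iterates, which range over exactly the literals. The reduction remains polynomial and the proofs of (1) and (2) are unchanged, although the models are no longer S5.

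**Expressivity.** The formula $\gamma$ and the use of a fresh atom come from [5]. The last pair of models in Theorem 3.5 is taken from [6], and the first pair is a simplified form of the other pair used there. The argument in [6] matches updates between models and is given only in outline. Here one direction has no updates to match, and the other is an induction over four types. Two agents suffice, whereas the models in [6] use three.

## 5 Summary and further work

The *PSPACE*-completeness of model checking for arbitrary partial communication follows from two elementary observations. Definability can be tested by trying all partitions, and an existential topic quantifier can strike out the current literal. The incomparability with arbitrary public announcements follows from two direct inductions. None of these proofs uses a theorem about bisimulation.

Fact 3.2 uses nothing about the maps $d_G$ except that they are operations on sets. The upper bound therefore survives the addition of common knowledge, an extension proposed in [6], even if topics may contain it: one adds the new operations to the definition of stability. It would be interesting to see for which other logics of quantified information change the monotonicity argument also removes the guards from the hardness proof.
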